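# Computing the spectra of logics with local arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedikt, Lu and Tan proved that finite satisfiability of $\mathsf{GP}^2$, the guarded two-variable logic with local Presburger quantifiers, is in $\mathsf{EXP}$. They left open the problem of computing its spectra. We show that the same time bound suffices for this more general problem. The set of model sizes is defined by an existential Presburger formula computable in exponential time, and exponential size is necessary. The spectrum of a tuple of formulas need not be semilinear, but we compute, again in exponential time, an exact description using linear constraints and inequalities $t\le uv$. This remains possible in the presence of global cardinality constraints. We also determine precisely which sets are spectra, with and without global constraints. As a consequence, satisfiability is decidable with global constraints in Büchi arithmetic, and undecidable with global constraints in Semenov arithmetic.

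## 1 Introduction

The finite satisfiability problem asks whether a sentence has a finite model. The *spectrum problem* asks for a description of all the sizes of its finite models or, more generally, of all the cardinalities that a tuple of unary formulas can take in them. Such a description lets us test the sentence against further numerical conditions without analysing its models again. For $\mathsf C^2$, two-variable logic with counting, spectra are effectively semilinear [3, 5, 13].

The logic $\mathsf{GP}^2$ can state linear inequalities between numbers of neighbors of an element. Benedikt, Lu and Tan [5] showed that its finite satisfiability problem is $\mathsf{EXP}$-complete. Their proof duplicates elements, so it loses track of cardinalities, and they list the size of a representation of the spectrum as open. They also show that the spectrum of a tuple can fail to be semilinear. Benedikt, Lu, Perry and Tan [4] have since proved that satisfiability stays decidable when linear global cardinality constraints are added.

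We solve the spectrum problem for both logics. Call a set *prequadratic* if it has an existential positive definition from linear constraints and atoms $t\le uv$. Our results are as follows; see also Table 1.

- The exponential time bound of [5] extends from satisfiability to computing the spectrum (Theorem 6). For model sizes the output is an existential Presburger formula, together with the eventual periods. For tuples it is a prequadratic formula, and global constraints are allowed.
- With global constraints, the spectra are exactly the prequadratic sets. Without them, they are exactly the finite unions of prequadratic sets closed under addition (Theorem 14).
- The decidability theorem of [4] extends to global constraints in Büchi arithmetic (Theorem 17). In contrast with $\mathsf C^2$, it does not extend to Semenov arithmetic (Theorem 19).

The central step does not need guards. For any two-variable sentence with Presburger quantifiers, in normal form, the possible numbers of elements of each 1-type are characterized by a Presburger condition on these numbers and their pairwise products (Theorem 10). In the guarded case the products are needed only as upper bounds.

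## 2 Preliminaries

**Basic notions.** Structures are finite and nonempty, with unary and binary predicates. Numbers are written in binary, and *exponential* means $2^{n^{O(1)}}$ for input length $n$. Vectors are compared coordinatewise, and $\|\cdot\|$ is the maximum norm. The expression $[P]$ is $1$ if $P$ holds and $0$ otherwise.

**Arithmetic formulas.** An *existential Presburger formula* is built from linear inequalities with integer coefficients using $\wedge,\vee,\exists$, with variables ranging over $\mathbb N$. A *prequadratic formula* may also use atoms $t\le uv$, where $t,u,v$ are variables.

If $u$ is bounded by a given number $N$, then $t=uv$ has an existential Presburger definition of size polynomial in $\log N$. Indeed, write $u=\sum_i2^iu_i$ and $t=\sum_i2^it_i$, and require $(u_i,t_i)$ to be $(0,0)$ or $(1,v)$. We call this a *bounded product*.

**Linear algebra.** We use three standard facts [18]. Linear programming is in polynomial time. A basis of the integer kernel of a matrix can be computed in polynomial time. A satisfiable existential Presburger formula has a solution of polynomial bit length. We also need the following two results.

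**Lemma 1** (Steinitz lemma [11]). *A list of vectors in $\mathbb R^r$ of norm at most $M$ with sum zero can be reordered so that every partial sum has norm at most $rM$.*

**Lemma 2** (Eisenbrand and Shmonin [9]). *Let $M\ge1$. For every list of vectors in $\{0,\dots,M\}^d$ there is a list of the same length and sum that uses only vectors from the first list, and at most $2(d+1)\log_2(4(d+1)M)$ distinct ones.*

Lemma 2 is the integer Carathéodory bound of [9], applied after appending an entry $1$ to each vector.

**Types.** The *1-type* $\mathrm{tp}(v)$ of an element lists the atoms $U(x)$ and $R(x,x)$ that it satisfies. The *2-type* of a pair of distinct elements lists the atoms $R(x,y)$ and $R(y,x)$ that it satisfies. The *color* of a pair $(u,v)$ with 2-type $\eta$ is
$$\mathrm{col}(u,v)=\langle\mathrm{tp}(u),\eta,\mathrm{tp}(v)\rangle.$$
We write $c:\pi\to\rho$ if $c=\langle\pi,\eta,\rho\rangle$, and say that $c$ *starts at* $\pi$. The *dual* $\tilde c$ is the color of the reversed pair. A color is *silent* if its 2-type makes no atom true.

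To specify a structure, it suffices to assign 1-types to elements and matching colors to pairs, with $\mathrm{col}(v,u)$ dual to $\mathrm{col}(u,v)$. The *behavior* $\mathrm{bh}(v)$ is the vector whose entry at $c$ counts the $u\ne v$ with $\mathrm{col}(v,u)=c$. The *type vector* $\mathbf x=(x_\pi)$ of a structure counts the elements of each 1-type.

## 3 The logics and earlier bounds

The logic $\mathsf P^2$ has two variables, equality, Boolean connectives, ordinary quantification of formulas with one free variable, and *Presburger quantifiers*
$$\sum_t\lambda_t\cdot\#_y[\varphi_t(x,y)]\ \ge\ \delta ,$$
also with $x$ and $y$ exchanged. Here $\lambda_t,\delta\in\mathbb Z$, and $\#_y$ counts the elements $y$ satisfying a formula. Other comparisons are Boolean combinations of these. We also admit *global constraints* $\sum_t\lambda_t|\psi_t|\ge\delta$ as closed subformulas, where $|\psi_t|$ is the number of elements satisfying the unary formula $\psi_t$. They add no power to $\mathsf P^2$.

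In $\mathsf{GP}^2_g$, each $\varphi_t$ in a Presburger quantifier must have a conjunct $R(x,y)$ or $R(y,x)$. This is the logic of [4], except that we permit loops. The logic $\mathsf{GP}^2$ is $\mathsf{GP}^2_g$ without global constraints.

**Definition 3** (Spectra). For a sentence $\varphi$ and unary formulas $\bar\psi=\psi_1,\dots,\psi_k$ of one of these logics, $\mathsf{SPEC}(\varphi;\bar\psi)$ is the set of values of $(|\psi_1|,\dots,|\psi_k|)$ in models of $\varphi$. These sets are the *spectra of the logic*. The set of sizes of models of $\varphi$ is $\mathsf{SPEC}(\varphi)$. The set of their type vectors is the *1-type spectrum* of $\varphi$.

| Logic | Satisfiability | Computed in exponential time | Class of spectra |
|---|---|---|---|
| $\mathsf{GP}^2$ | $\mathsf{EXP}$-complete [5] | **Presburger formula for sizes, prequadratic formula for tuples** (open in [5]) | **Finite unions of additively closed prequadratic sets** |
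| $\mathsf{GP}^2_g$ | Decidable [4] | **Prequadratic formula** | **Prequadratic sets** |
| $\mathsf P^2$ | Undecidable [2] | **Presburger condition on type counts and their products** | |

*Table 1. Results of this paper are in bold.*

**A normal form.** All three logics will be treated through the following notion.

**Definition 4** (Weighted system). A *weighted system* consists of:

- a nonempty set $\Pi$ of 1-types, and the set $C$ of all colors between them;
- weights $w:C\to\mathbb Z^r$, extended linearly to $\mathbb Z^C$, and thresholds $b:\Pi\to\mathbb Z^r$, where $r\ge1$;
- a conjunction $\Gamma(\mathbf x)$ of linear inequalities that includes $\sum_\pi x_\pi\ge1$.

A structure with 1-types in $\Pi$ is *valid* if $w(\mathrm{bh}(v))\ge b(\mathrm{tp}(v))$ for all $v$. It is a *model* if, in addition, its type vector satisfies $\Gamma$.

The system is *guarded* if silent colors have weight zero. It is *local* if it is guarded and each inequality of $\Gamma$ has the form $\sum_{\pi\in F}x_\pi\ge1$.

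The models of a local system are closed under disjoint union. For a given system, we let $\Delta\ge1$ bound the norms of all weights and thresholds, and put
$$q:=|C|\ge|\Pi|,\qquad H:=(4r\Delta+1)^r .$$
Thus $H$ is the number of points of $\mathbb Z^r$ of norm at most $2r\Delta$.

**Lemma 5.** *From a $\mathsf P^2$ sentence $\varphi$ one can compute in exponential time a list of weighted systems over a larger vocabulary, such that the models of $\varphi$ are exactly the reducts of their models. In each system, $r$ is polynomial and $q,\Delta,H$ are exponential. The systems are guarded if $\varphi\in\mathsf{GP}^2_g$, and local if $\varphi\in\mathsf{GP}^2$.*

*Proof.* Read $\exists x\,\psi(x)$ as the global constraint $|\psi|\ge1$, so that $\varphi$ is a Boolean combination of global constraints. We form one system for each assignment of truth values to all the global constraints, including nested ones, that makes $\varphi$ true.

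Introduce a unary predicate $U_\psi$ and a weight coordinate for each subformula $\psi=(\sum_t\lambda_t\#_y[\varphi_t]\ge\delta)$. Every subformula $\chi$ becomes a quantifier-free formula $\chi^*$ when its maximal quantified subformulas are replaced by their predicates or assigned truth values.

Fix $\psi$. Let $\lambda(c)$ be the sum of the $\lambda_t$ for which $\varphi_t^*$ holds of a pair of color $c$. Let $\lambda(\pi)$ be the corresponding sum when $y=x$ has 1-type $\pi$. For $c$ starting at $\pi$, the $\psi$-coordinates of $w(c)$ and $b(\pi)$ are

- $\lambda(c)$ and $\delta-\lambda(\pi)$, if $\pi$ makes $U_\psi$ true;
- $-\lambda(c)$ and $\lambda(\pi)-\delta+1$, otherwise.

Let $\Gamma$ say that the structure is nonempty and that each global constraint, with its arguments starred, has the assigned value. By induction on subformulas, a structure is a model of the system exactly when each $U_\psi$ is interpreted by $\psi$ and all assigned values are correct.

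Guards are false on silent colors, which gives the claim for $\mathsf{GP}^2_g$. For $\mathsf{GP}^2$, a true existential sentence gives an inequality of the permitted form. A false one is enforced by deleting 1-types from $\Pi$, and the system is discarded if none remain. ∎

After conjoining $\forall x\,(V_i(x)\leftrightarrow\psi_i(x))$ to $\varphi$, with fresh $V_i$, each set in Definition 3 is a linear image of the set of type vectors of models of these systems.

## 4 Spectra of $\mathsf{GP}^2$ are computable in exponential time

This section and the next establish our main result.

**Theorem 6.** *From a $\mathsf{GP}^2$ sentence $\varphi$ and unary $\mathsf{GP}^2$ formulas $\bar\psi$, one can compute the following in exponential time.*

1. *A finite set $G$ of positive integers and a number $N\ge1$, such that every member of $\mathsf{SPEC}(\varphi)$ has a divisor in $G$, and every $n\ge N$ with a divisor in $G$ belongs to $\mathsf{SPEC}(\varphi)$.*
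2. *An existential Presburger formula defining $\mathsf{SPEC}(\varphi)$.*
3. *Prequadratic formulas defining $\mathsf{SPEC}(\varphi;\bar\psi)$ and the 1-type spectrum of $\varphi$.*

*Part 3 also holds for $\mathsf{GP}^2_g$.*

Since $\varphi$ is satisfiable exactly when $G\neq\emptyset$, part 1 contains the $\mathsf{EXP}$ bound of [5]. We prove part 1 here, using versions of the pseudo-models and flow equations of [5]. The other two parts need a construction that preserves cardinalities, which is given in Section 5.

**Pseudo-models.** Fix a local system.

**Definition 7** (Pseudo-model). A *pseudo-model* is a finite set of elements $v$, each with a 1-type and a vector $f(v)\in\mathbb N^C$ supported on colors starting at that 1-type. With $e:=\sum_vf(v)$, we require:

- (Weight) $w(f(v))\ge b(\mathrm{tp}(v))$ for every $v$.
- (Matching) $e_c=e_{\tilde c}$ for every $c$, and $e_c$ is even if $c=\tilde c$.

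Every valid structure is a pseudo-model, with $f=\mathrm{bh}$.

**Lemma 8.** *If a pseudo-model has type vector $\mathbf x\ne0$, then $k\mathbf x$ is the type vector of a valid structure for every $k>E:=\sum_ce_c$.*

*Proof.* Let $V$ be its set of elements. Give each $v$ exactly $f_c(v)$ half-edges of color $c$, and pair the half-edges of color $c$ with those of color $\tilde c$. This yields edges $(u_t,c_t,v_t)$ for $1\le t\le E/2$, possibly with loops and parallel edges.

On $V\times\mathbb Z_k$, give the pair $((u_t,s),(v_t,s+t))$ color $c_t$ and its reverse color $\tilde c_t$, for all $s$ and $t$. The residues $\pm1,\dots,\pm E/2$ are distinct and nonzero modulo $k$. Hence no loop is created and no pair is colored twice. Make all other pairs silent. The behavior of $(v,s)$ then has weight $w(f(v))$. ∎

**A homogeneous system.** For $\pi\in\Pi$, let $\mathcal D_\pi$ be the directed multigraph on the $H$ integer points of norm at most $2r\Delta$ with the following arcs, whenever both endpoints are nodes:

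- an arc $p\to p+w(c)$ labeled $c$, for each color $c$ starting at $\pi$;
- an arc $p\to p-\mathbf u$, for each standard unit vector $\mathbf u$;
- one *return arc* $b(\pi)\to0$.

Take a flow variable for every arc of every $\mathcal D_\pi$. Write $x_\pi$ for the flow on the return arc of $\mathcal D_\pi$, and $e_c$ for the total flow on arcs labeled $c$. Let $\Sigma$ consist of flow conservation at all nodes, the equations $e_c=e_{\tilde c}$, and equations $e_c=2e'_c$ with fresh variables $e'_c$ for self-dual $c$. A solution over $\mathbb N$ is *proper* if $x_\pi=0$ implies that all flow in $\mathcal D_\pi$ is zero.

**Lemma 9.** *The pairs $(\mathbf x,e)$ arising from proper solutions of $\Sigma$ are exactly those arising from pseudo-models.*

*Proof.* **From a pseudo-model to a solution.** Let $v$ have 1-type $\pi$. List $f_c(v)$ copies of each $w(c)$, one copy of $-b(\pi)$, and enough negative unit vectors to make the sum zero. Order this list by Lemma 1, and rotate it so that $-b(\pi)$ comes last. The partial sums now have norm at most $2r\Delta$. They form a closed walk in $\mathcal D_\pi$ that uses the return arc once. The sum of these walks over all $v$ is a proper solution.

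**From a solution to a pseudo-model.** Decompose the flow in $\mathcal D_\pi$ into simple cycles. Exactly $x_\pi$ of them use the return arc, and the vector of label counts of each has weight at least $b(\pi)$. Create one element for each of these cycles. The label counts of any other cycle have nonnegative weight, so we add them to one of the elements. Properness ensures that there is an element to receive them. ∎

*Proof of Theorem 6(1).* We treat each system from Lemma 5 separately. The associated $\Sigma$ has exponential size.

By linear programming, find the set $J$ of variables that are positive in some nonnegative rational solution. If $x_\pi\notin J$ but some flow variable of $\mathcal D_\pi$ is in $J$, add equations setting all flow in $\mathcal D_\pi$ to zero, and repeat. No proper solution is lost, and there are at most $|\Pi|$ repetitions.

At the end, every solution over $\mathbb N$ with support exactly $J$ is proper. Adding and scaling rational solutions gives one such solution $\mathbf p$. If the system has a model, then $\mathbf p$ satisfies $\Gamma$, since $\Gamma$ only asks for certain sums to be positive. We discard the system if $\mathbf p$ fails $\Gamma$.

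Otherwise, let $\Lambda$ be the lattice of integer solutions supported within $J$, and call $\sum_\pi x_\pi$ the *size* of a solution. From a basis of $\Lambda$, compute the greatest common divisor $g\ge1$ of all sizes and a vector $\mathbf v\in\Lambda$ of size $g$. By Lemma 9, $g$ divides the size of every model.

Replace $\mathbf p$ by $(\|\mathbf v\|+1)\mathbf p$, and let $a$ be its size. Now $\mathbf p$ and $\mathbf p+\mathbf v$ are both nonnegative with support $J$. Choose $k_0$ larger than $\sum_ce_c$ for both. Lemmas 8 and 9, followed by a disjoint union, give models of every size
$$ka+k'(a+g)\qquad(k,k'\ge k_0).$$
Since $a/g$ and $a/g+1$ are coprime integers, these sizes include every multiple of $g$ that is at least $k_0(2a+g)+a(a+g)$.

Let $G$ collect the numbers $g$ of the retained systems, and let $N\ge 1$ be at least all these thresholds. Each step takes time polynomial in the size of $\Sigma$. ∎

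## 5 An exact description of the type vectors

We now consider arbitrary weighted systems. Write $\mathbf x\otimes\mathbf x$ for the vector $(x_\pi x_\rho)_{\pi,\rho\in\Pi}$.

**Theorem 10.** *For each system produced by Lemma 5 from a $\mathsf P^2$ sentence, one can compute in exponential time an existential Presburger formula $\Psi(\mathbf x,\mathbf z)$ with the following properties.*

1. *A vector $\mathbf x$ is the type vector of a model if and only if $\Psi(\mathbf x,\mathbf x\otimes\mathbf x)$ holds.*
2. *If the system is guarded, this is also equivalent to $\exists\mathbf z\,(\Psi(\mathbf x,\mathbf z)\wedge\mathbf z\le\mathbf x\otimes\mathbf x)$.*

We use the exponential constants
$$K:=q\,(qH\Delta+1)^r\,\big\lceil2(q+1)\log_2(4(q+1)H)\big\rceil,\qquad L:=2000\,q^4K^4H^2 .$$

**Realizing behaviors without adding elements.** The first tool says that nearly equal behaviors can be realized on the given set, provided that no 1-type or color is rare. It does not assume that any pair is silent.

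**Lemma 11** (Realization). *Let $V$ have $n_\pi$ elements of 1-type $\pi$. Give each $v\in V$ a vector $f(v)\in\mathbb N^C$ supported on colors starting at $\mathrm{tp}(v)$, and put $e:=\sum_vf(v)$. Suppose that:*

1. *$\sum_{c:\pi\to\rho}f_c(v)=n_\rho-[\pi=\rho]$ for all $\rho$ and all $v$ of 1-type $\pi$;*
2. *$e_c=e_{\tilde c}$, and $e_c$ is even if $c=\tilde c$;*
3. *$\|f(u)-f(v)\|\le H$ whenever $\mathrm{tp}(u)=\mathrm{tp}(v)$, and there are at most $K$ distinct pairs $(\mathrm{tp}(v),f(v))$;*
4. *every $n_\pi$ and every $e_c$ is either zero or at least $L$.*

*Then the pairs of $V$ can be colored so that $\mathrm{bh}(v)=f(v)$ for all $v$.*

The proof is in the appendix.

**Blocks.** To isolate rare types and colors, we divide a structure into blocks. For each $\pi\in\Pi$, reserve $3qL$ *small* blocks and one *large* block, all of 1-type $\pi$. The size $n_i$ of block $i$ will be at most $1$ if the block is small. It will be zero or at least $L$ if the block is large.

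The *refined behavior* $d$ of an element $v$ in block $i$ has an entry $d(c,j)$ for each block $j$ and color $c:\mathrm{tp}(i)\to\mathrm{tp}(j)$. This entry counts the elements $u$ of block $j$ with $\mathrm{col}(v,u)=c$. There are also $r$ slack entries, forming the vector $s(d)=w(\mathrm{bh}(v))-b(\mathrm{tp}(i))$. In a valid structure, $d$ is a nonnegative solution of
$$\sum_cd(c,j)=n_j-[i=j]\ \text{ for all }j,\qquad\sum_{c,j}d(c,j)\,w(c)-s(d)=b(\mathrm{tp}(i)).\tag{$E_i$}$$

The second tool makes such solutions nearly equal. Its bound does not depend on the number of blocks, which is what allows us to choose $L$ before the blocks.

**Lemma 12** (Balancing). *Every list of integer solutions of $(E_i)$ can be replaced by a list of integer solutions with the same length and sum, any two of which are at distance at most $H$. A coordinate that is nonnegative throughout the old list is nonnegative throughout the new one.*

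*Proof.* Suppose that $d,d'$ are in the list and that $h:=d-d'$ has $\|h\|>H$. For each $j$ we have $\sum_ch(c,j)=0$. Hence $h$ is a sum of *moves* of two kinds:

- a vector with one entry $1$ and one entry $-1$, at coordinates $(c,j)$ and $(c',j)$;
- a vector with a single entry $\pm1$, at a slack coordinate.

We choose the moves so that each nonzero entry has the sign of the corresponding entry of $h$.

Evaluate the left side of the second equation of $(E_i)$ on each move. The results are vectors in $\mathbb Z^r$ of norm at most $2\Delta$, with sum zero. Any such list of length greater than $H$ has two equal partial sums when ordered by Lemma 1, and so splits into two shorter zero-sum lists. It follows that $h=\sum_kg_k$, where each $g_k$ solves the homogeneous version of $(E_i)$, has norm at most $H$, and agrees in sign with $h$.

Choose a summand $g$ that is nonzero at a coordinate where $|h|>H$. Then $\langle g,h-g\rangle>0$. Replace $d,d'$ by $d-g,\ d'+g$. These are solutions with the same sum, and each of their entries lies between the corresponding entries of $d$ and $d'$. The sum of the squares of all entries drops by $2\langle g,h-g\rangle$, so repeating this step terminates. ∎

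**The formula.** Let $T$ be the bound of Lemma 2, rounded up, for the dimension of refined behaviors and $M=2H$.

**Definition 13.** The formula $\Psi(\mathbf x,\mathbf z)$ existentially quantifies, for each block $i$, a size $n_i$, a vector $D_i$, *witnesses* $d_i^1,\dots,d_i^T$, and multiplicities $y_i^1,\dots,y_i^T$. The vector $D_i$ stands for the sum of the refined behaviors in block $i$. Abbreviate
$$p_{ij}:=[i=j]\,n_i+\sum_cD_i(c,j).$$
The formula asserts $\Gamma(\mathbf x)$ and the following conditions.

- (Size) Small blocks have $n_i\le1$. Large blocks have $n_i=0$ or $n_i\ge L$. If $n_i=0$, then $D_i=0$.
- (Sum) $x_\pi=\sum_in_i$ and $z_{\pi\rho}=\sum_{i,j}p_{ij}$, where $i$ and $j$ range over the blocks of 1-types $\pi$ and $\rho$, respectively.
- (Weight) $\sum_{c,j}D_i(c,j)\,w(c)-s(D_i)=n_i\,b(\mathrm{tp}(i))$.
- (Matching) $D_i(c,j)=D_j(\tilde c,i)$, and $D_i(c,i)$ is even if $c=\tilde c$.
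- (Big) If $i$ and $j$ are large, each $D_i(c,j)$ is zero or at least $L$.
- (Pairs) If $i$ or $j$ is small, $p_{ij}=n_in_j$. If both are large, $p_{ij}\equiv n_in_j\pmod L$.
- (Witness) If $n_i>0$, each $d_i^k$ solves $(E_i)$, we have $\sum_ky_i^k=n_i$, and each coordinate $a$ satisfies at least one of:
  - (W1) $D_i(a)\ge Hn_i$;
  - (W2) $d_i^k(a)\le2H$ for all $k$, and $D_i(a)\ge\sum_ky_i^k\,d_i^k(a)$.

All products here are bounded products, once $n_i$ is replaced by its remainder modulo $L$ in the congruence. Thus $\Psi$ is an existential Presburger formula, and it can be written down in exponential time.

*Proof of Theorem 10.* If $i$ and $j$ are the large blocks of 1-types $\pi$ and $\rho$, then (Sum) and (Pairs) imply
$$x_\pi x_\rho-z_{\pi\rho}=n_in_j-p_{ij}.\tag{1}$$

**From a model to a solution.** We extract a core as in [5]. Start with the empty set and repeat the following steps while possible.

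- If a 1-type has between $1$ and $L-1$ elements outside the core, add them to the core.
- If a color occurs on between $1$ and $L-1$ ordered pairs of elements outside the core, add their endpoints.

Each 1-type and each color is used at most once, so the final core has at most $3qL$ elements. Put them into distinct small blocks, and put all other elements into the large blocks. Let $D_i$ be the sum of the refined behaviors in block $i$. Then $p_{ij}=n_in_j$, and all conditions other than (Witness) hold with $\mathbf z=\mathbf x\otimes\mathbf x$.

For (Witness), apply Lemma 12 to the refined behaviors of a nonempty block $i$. On a coordinate that fails (W1), the resulting vectors have mean less than $H$, and so are all at most $2H$. Apply Lemma 2 to their projections onto these coordinates. For each projection that is retained, take one of the vectors having that projection as a witness. Then (W2) holds with equality on these coordinates. Unused witness positions repeat a witness with multiplicity zero.

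**From a solution to a model.** Assume $\Psi(\mathbf x,\mathbf x\otimes\mathbf x)$. By (1) and (Pairs), $p_{ij}=n_in_j$ for all $i,j$. Together with (Weight), this says that $D_i$ satisfies $(E_i)$ with every right side multiplied by $n_i$.

Create $n_i$ elements for block $i$. If $n_i>0$, list the witnesses with their multiplicities, and add $D_i-\sum_ky_i^kd_i^k$ to one member of the list. The added vector solves the homogeneous system, so we obtain $n_i$ integer solutions of $(E_i)$ with sum $D_i$. They are nonnegative on the coordinates that satisfy (W2).

Apply Lemma 12. The (W2) coordinates stay nonnegative. On a (W1) coordinate the mean is at least $H$ and the entries differ by at most $H$, so these are nonnegative too. Assign the resulting vectors $d(v)$ to the elements of the block. The element of a nonempty small block $i$ receives $D_i$.

We first color the pairs that meet a small block. Let $j=\{u\}$ be small and let $v\ne u$. By $(E_i)$ for the block $i$ of $v$, exactly one color $c$ has $d(v)(c,j)=1$. Put $\mathrm{col}(v,u)=c$. By (Matching), the two prescriptions agree when both elements lie in small blocks, and $u$ obtains the color counts prescribed by $D_j$. Thus the elements of small blocks satisfy their weight inequalities.

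It remains to color the pairs in the union $V$ of the large blocks. For $v\in V$, let $f(v)$ consist of the entries $d(v)(c,j)$ with $j$ large. There is one large block for each 1-type, so we may regard $f(v)$ as a vector in $\mathbb N^C$. These vectors satisfy all hypotheses of Lemma 11, except possibly the bound $K$.

To obtain that bound, divide each large block into groups according to the value of $w(f(v))$. Each coordinate of this value varies by at most $qH\Delta$ within the block, so there are at most $(qH\Delta+1)^r$ groups. In each group, subtract the coordinatewise minimum from the vectors, apply Lemma 2 with $M=H$, and add the minimum back.

This reassigns vectors within each group. It preserves their sum and the weight $w(f(v))$ of every element, and it leaves at most $K$ distinct pairs $(\mathrm{tp}(v),f(v))$. Lemma 11 now colors the pairs of $V$. Every $v\in V$ has total weight $b(\mathrm{tp}(v))+s(d(v))\ge b(\mathrm{tp}(v))$. We have built a model with type vector $\mathbf x$, which proves part 1.

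**The guarded case.** Assume $\Psi(\mathbf x,\mathbf z)$ and $\mathbf z\le\mathbf x\otimes\mathbf x$. For large blocks $i,j$, the number $n_in_j-p_{ij}$ is a nonnegative multiple of $L$, by (1) and (Pairs). It is symmetric in $i,j$ by (Matching), and it is zero if either block is empty. For each ordered pair of large blocks, add this number to $D_i(c,j)$, where $c$ is the silent color between their 1-types.

Condition (Weight) is preserved because $w(c)=0$. Conditions (Matching), (Big) and (Pairs) are preserved because the increments are symmetric multiples of the even number $L$. Condition (Witness) only bounds $D_i$ from below. Hence $\Psi(\mathbf x,\mathbf x\otimes\mathbf x)$ holds. The converse is immediate, and part 2 follows. ∎

*Proof of Theorem 6(2) and (3).* For part 3, take the disjunction of the formulas in Theorem 10(2) over the systems of Lemma 5, and form the appropriate linear image. This uses only that the systems are guarded.

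For part 2, take $G$ and $N$ from part 1. A number $n\ge N$ is a model size exactly when it has a divisor in $G$. A number $n<N$ is a model size exactly when, for one of the systems,
$$\exists\mathbf x\ \Big(\sum_\pi x_\pi=n\ \wedge\ \Psi(\mathbf x,\mathbf x\otimes\mathbf x)\Big).$$
Here each $x_\pi$ is less than $N$, so the products are bounded. Since $\log N$ is exponential, the resulting existential Presburger formula can be computed in exponential time. ∎

## 6 Which sets are spectra

The class of formulas in Theorem 6(3) matches the logic exactly.

**Theorem 14.** *Let $S\subseteq\mathbb N^k$.*

1. *$S$ is a spectrum of $\mathsf{GP}^2_g$ if and only if it is prequadratic.*
2. *$S$ is a spectrum of $\mathsf{GP}^2$ if and only if it is a finite union of prequadratic sets, each closed under addition.*

A *pure system* is a conjunction of homogeneous linear inequalities and atoms $t\le uv$. Its solution set contains zero and is closed under addition. We call a projection of such a set a *pure monoid*.

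**Lemma 15.** *Every prequadratic set is a finite union of sets $\mathbf a+M$, where $\mathbf a$ is a vector over $\mathbb N$ and $M$ is a pure monoid.*

*Proof.* The property is preserved by unions and projections, so consider a conjunction of inequalities. Let $\sigma(\mathbf v)$ be the vector of their slacks at $\mathbf v$. The solutions are the $\mathbf v$ with $\sigma(\mathbf v)\ge0$.

By Dickson's lemma, the set of pairs $(\mathbf v,\sigma(\mathbf v))$ with $\mathbf v$ a solution has finitely many minimal members $(\mathbf a,\sigma(\mathbf a))$. The solution set is the union, over these $\mathbf a$, of the sets
$$\mathbf a+\{\mathbf m\ge0:\sigma(\mathbf a+\mathbf m)\ge\sigma(\mathbf a)\}.$$
A linear inequality contributes a homogeneous linear condition on $\mathbf m$. An atom $t\le uv$ contributes $m_t\le m_um_v+a_um_v+a_vm_u$. With a fresh variable $t'$, this is expressed by $t'\le m_um_v$ and $m_t\le t'+a_um_v+a_vm_u$. ∎

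**Lemma 16.** *From a pure system in variables $v_1,\dots,v_n$ one can compute a $\mathsf{GP}^2$ sentence $\varphi$ such that $\mathsf{SPEC}(\varphi;V_1,\dots,V_n)$ is its solution set.*

*Proof.* We use fresh binary predicates for each constraint. For $\sum_ia_iv_i\ge0$, take
$$\forall x\ \Big(\#_y[R(x,y)]=1\ \wedge\ \sum_ia_i\,\#_y[R(y,x)\wedge V_i(y)]\ge0\Big).$$
Summing over $x$ gives $\sum_ia_i|V_i|\ge0$. Conversely, if this inequality holds, let $R$ send all elements to one element.

For $v_i\le v_jv_k$, take
$$\forall x\,\big(V_i(x)\to\#_y[R(x,y)\wedge V_j(y)]\ge1\big)\ \wedge\ \forall x\,\big(\#_y[R(y,x)]\le\#_y[R'(x,y)\wedge V_k(y)]\big).$$
Each element of $V_i$ has an $R$-successor in $V_j$, and no element has more than $|V_k|$ predecessors. Hence $|V_i|\le|V_j||V_k|$. Conversely, if this inequality holds, let $R'$ be the full relation and let $R$ map $V_i$ into $V_j$ with fibers of size at most $|V_k|$. ∎

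*Proof of Theorem 14.* The "only if" directions follow from Theorem 10(2) and, for $\mathsf{GP}^2$, from closure of the models of a local system under disjoint union.

For the converse, note that spectra are closed under finite union, by disjunction. Let $S$ be prequadratic, and let $\mathbf a+M$ be one of its parts from Lemma 15. Add to the pure system defining $\mathbf m\in M$ a variable $u$ and the homogeneous equations $\mathbf v=u\mathbf a+\mathbf m$. Apply Lemma 16, let $U$ be the predicate for $u$, and take the spectrum of the predicates for $\mathbf v$.

With the extra conjunct $|U|=1$, this spectrum is $\mathbf a+M$. This proves part 1.

With the conjunct $\exists x\,U(x)$ instead, we stay in $\mathsf{GP}^2$ and obtain $\{u\mathbf a+\mathbf m:u\ge1,\ \mathbf m\in M\}$. This set contains $\mathbf a+M$. It is contained in $S$ if $S$ is closed under addition, because $\mathbf a$ and $\mathbf a+\mathbf m$ both belong to $S$. This proves part 2. ∎

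**Consequences for richer global constraints.** Büchi arithmetic in base $p\ge2$ is the first-order theory of $(\mathbb N,+)$ with the function giving the largest power of $p$ that divides its argument. Its definable sets are effectively recognized by finite automata reading base-$p$ digits, least significant first [6].

**Theorem 17.** *Finite satisfiability of $\varphi\wedge\theta(|\psi_1|,\dots,|\psi_k|)$ is decidable, for $\varphi,\bar\psi$ in $\mathsf{GP}^2_g$ and $\theta$ any formula of Büchi arithmetic.*

*Proof.* By Theorem 6(3) and disjunctive normal form, it suffices to decide whether a Büchi-definable set $S$ has a point satisfying a conjunction of atoms $t\le uv$. We use induction on the number of atoms. With no atoms, this is an emptiness test for an automaton.

Call the variables on the right sides of the atoms *factors*. Take an automaton for $S$ with $s$ states, and test whether $S$ has a point at which every factor is at least $p^s$.

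If it has none, branch over the choice of a factor and a value below $p^s$ for it. In each branch at least one atom becomes linear, and we absorb it into $S$ together with the chosen value.

Otherwise, take a word of length $m>s$ encoding such a point. Its accepting run has a loop, of length $\ell\ge1$, within the first $s$ digits. Inserting $j$ more copies of the loop gives a point of $S$ with all factors at least $p^{j\ell}$ and all coordinates below $p^{m+j\ell}$. Once $j\ell\ge m$, this point satisfies every atom. ∎

## 7 Negative results

We first show that the size bound in Theorem 6(2) cannot be lowered below exponential.

**Proposition 18.** *There are $\mathsf{GP}^2$ sentences $\varphi_n$ of size polynomial in $n$ such that every existential Presburger definition of $\mathsf{SPEC}(\varphi_n)$ has size $2^{\Omega(n)}$.*

*Proof.* We use the familiar binary tree example. With $n$ unary predicates, give each element a level in $\{0,\dots,2^n-1\}$. Say that some element has level $0$, that each element below the last level has two $R$-successors on the next level, and that every element has at most one $R$-predecessor. The smallest model has $2^{2^n}-1$ elements. A satisfiable existential Presburger formula of size $s$ has a solution with $s^{O(1)}$ bits, so $s=2^{\Omega(n)}$. ∎

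For $\mathsf C^2$, inclusion of spectra is decidable by effective semilinearity, and global constraints from any decidable extension of Presburger arithmetic may be added [5]. Both properties fail for $\mathsf{GP}^2$.

**Theorem 19.** *The following problems are undecidable.*

1. *Inclusion between two spectra of $\mathsf{GP}^2$.*
2. *Finite satisfiability of $\varphi\wedge\theta(|\psi_1|,\dots,|\psi_k|)$, for $\varphi,\bar\psi$ in $\mathsf{GP}^2$ and $\theta$ an existential formula of Semenov arithmetic $(\mathbb N,+,n\mapsto2^n)$.*

*Proof.* Solvability over $\mathbb N$ of systems of linear equations and equations $t_j=u_jv_j$ is undecidable [15]. Fix such a system.

For part 1, make the linear equations homogeneous by multiplying their constant terms by a new variable $a$. Let $S$ be defined by these equations, by $a\ge1$, and by all the inequalities $t_j\le u_jv_j$. Let $S'$ be defined by $a\ge2\vee\bigvee_jt_j<u_jv_j$.

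The condition $a\ge2$ says that $a$ is a sum of two positive numbers. The condition $t<uv$ says that $t+a'\le t'\le uv$ for some $t'$ and some positive $a'$. Positivity is expressed by an existential sentence, so Lemma 16 effectively presents $S$ and $S'$ as spectra of $\mathsf{GP}^2$. The given system is solvable exactly when $S\not\subseteq S'$.

For part 2, we use the four-product device of Cantone [7, Lemma 4]. We have $t=uv$ exactly when there are $n,u',v',t_1,t_2,t_3$ with
$$u+u'=v+v'=2^n,\qquad t+t_1+t_2+t_3=2^{2n},$$
$$t\le uv,\qquad t_1\le uv',\qquad t_2\le u'v,\qquad t_3\le u'v'.$$
Indeed, the four upper bounds sum to $2^{2n}$, so all of them must be attained. Encode these inequalities in $\varphi$ by Lemma 16, and put all the equations in $\theta$. ∎

By part 1, there is no structure on $\mathbb N$ with a decidable first-order theory in which all spectra of $\mathsf{GP}^2$ are effectively definable.

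## 8 Related work

The logic $\mathsf{GP}^2$ was studied in [2, 14], and the closest work to ours is [5] and [4]. From [5] we take behavior vectors, pseudo-models, flow equations for sums of behaviors, and cores. The constructions in [3, 5, 13] for counting logics remove parallel edges by swapping, which relies on having many unused pairs. Lemma 11 also applies when every pair is used.

The decidability proof in [4] works with an auxiliary decomposition of structures to get around the failure of semilinearity. Passages in its arXiv source that are omitted from the typeset version announce that the set of model sizes is semilinear. That qualitative statement also follows from Theorem 6(3) and Lemma 15, since submonoids of $\mathbb N$ are semilinear, and we claim no priority for it.

Several other ingredients are adapted from known techniques. Repeated support elimination for homogeneous systems is in the spirit of Pratt-Hartmann [17], and Lemma 8 is a standard cyclic covering construction. Our two uses of the Steinitz lemma follow work on integer programming [8, 10]. Passing from class totals to individual degrees, as in the appendix, is the method of amalgamation and detachment that goes back to Baranyai [1] and Hilton [12].

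Prequadratic systems were introduced and shown decidable by McAllester, Givan, Witty and Kozen [16]. Cantone [7] proved their satisfiability problem $\mathsf{NEXP}$-complete. The proof of Theorem 17 is an automaton version of the elimination of bounded variables in [16].

## 9 Conclusion

Computing the spectrum of a $\mathsf{GP}^2$ sentence takes exponential time, as does deciding whether it is empty. The only nonlinear phenomenon in these spectra is that the number of edges between two sets is at most the product of their sizes. We have not determined the exact complexity of the problem in Theorem 17 when $\theta$ is given as an automaton.

## Appendix. Proof of Lemma 11: realizing nearly equal behaviors

Partition $V$ into at most $K$ nonempty *classes* according to $(\mathrm{tp}(v),f(v))$. For a class $\alpha$, write $m_\alpha$ for its size and $f(\alpha)$ for its vector, and put $F^c_\alpha:=m_\alpha f_c(\alpha)$. A *cell* is an ordered pair of classes.

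In Steps 1–3 we construct natural numbers $Q^c_{\alpha\beta}$, for $c:\mathrm{tp}(\alpha)\to\mathrm{tp}(\beta)$, such that:

- (Symmetry) $Q^c_{\alpha\beta}=Q^{\tilde c}_{\beta\alpha}$, and $Q^c_{\alpha\alpha}$ is even if $c=\tilde c$.
- (Rows) $\sum_\beta Q^c_{\alpha\beta}=F^c_\alpha$.
- (Capacity) $\sum_cQ^c_{\alpha\beta}=m_\alpha m_\beta-[\alpha=\beta]\,m_\alpha$.

The right side of the last equation is the *capacity* of the cell. Step 4 turns these numbers into the required coloring.

Steps 1–3 treat each unordered pair of realized 1-types separately. Fix such $\pi,\rho$, possibly equal, and put $\varepsilon:=1/(8q)$. By hypothesis 1, $\sum_{c:\pi\to\rho}e_c$ lies between $n_\pi n_\rho/2$ and $n_\pi n_\rho$. Choose $o:\pi\to\rho$ with $e_o$ largest, so that $e_o\ge4\varepsilon n_\pi n_\rho$.

A color $c$ between $\pi$ and $\rho$, in either direction, is *minor* if $e_c>0$ and $c\notin\{o,\tilde o\}$. Colors with $e_c=0$ receive zero entries. We state the estimates for cells from $\pi$ to $\rho$; those in the reverse direction are symmetric.

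**Step 1: an approximate solution for the minor colors.** For minor $c$, put
$$P^c_{\alpha\beta}:=F^c_\alpha F^{\tilde c}_\beta/e_c .$$
By hypothesis 2, $P^c_{\alpha\beta}=P^{\tilde c}_{\beta\alpha}$ and $\sum_\beta P^c_{\alpha\beta}=F^c_\alpha$. By hypotheses 3 and 4,
$$\frac{P^c_{\alpha\beta}}{m_\alpha m_\beta}\le\frac{(e_c/n_\pi+H)(e_c/n_\rho+H)}{e_c}\le\frac{e_c}{n_\pi n_\rho}+\frac{3H^2}{L}.$$
Since $3qH^2/L\le\varepsilon$, the sum of $P^c_{\alpha\beta}$ over the minor colors of a cell is at most $(1-3\varepsilon)m_\alpha m_\beta$.

Call a cell *tiny* if it is $(\alpha,\alpha)$ with $m_\alpha<8q$. Every other cell has capacity at least $(1-\varepsilon)m_\alpha m_\beta$. For minor $c$, set $Q^c_{\alpha\beta}:=0$ in tiny cells and $Q^c_{\alpha\beta}:=2\lfloor P^c_{\alpha\beta}/2\rfloor$ elsewhere. These entries satisfy (Symmetry). They leave unused capacity at least $2\varepsilon m_\alpha m_\beta$ in each cell that is not tiny.

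Define the deficits
$$\delta^c_\alpha:=F^c_\alpha-\sum_\beta Q^c_{\alpha\beta}\ge0,\qquad\delta^c:=\sum_\alpha\delta^c_\alpha .$$
Then $\delta^c=\delta^{\tilde c}$, and $\delta^c$ is even if $c=\tilde c$. A tiny cell loses less than $64q^2$, and any other cell loses less than $2$. Hence
$$\delta^c\le64q^2K+2K^2\le B:=66q^2K^2 .$$

**Step 2: correcting the minor colors.** For each minor $c$, choose a class $h(c)$ maximizing $F^c_\alpha$. Then $F^c_{h(c)}\ge e_c/K$, and so, for $c:\pi\to\rho$,
$$m_{h(c)}\ge\frac{e_c/K}{e_c/n_\pi+H}\ge\frac{L}{2KH}\ge8q .$$
The same bound holds for $h(\tilde c)$. In particular, no cell involving either class is tiny. The entry of $Q^c$ in the cell $(h(c),h(\tilde c))$ is therefore at least $e_c/K^2-2\ge B$.

For all minor $c$ simultaneously, add to $Q^c_{\alpha\beta}$ the quantity
$$\delta^c_\alpha\,[\beta=h(\tilde c)]\ +\ \delta^{\tilde c}_\beta\,[\alpha=h(c)]\ -\ \delta^c\,[\alpha=h(c)]\,[\beta=h(\tilde c)].$$
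Its sum over $\beta$ is $\delta^c_\alpha$, so (Rows) now holds for the minor colors. It is invariant under $(c,\alpha,\beta)\mapsto(\tilde c,\beta,\alpha)$, and it is even when $c=\tilde c$ and $\alpha=\beta$. Thus (Symmetry) is preserved. Only the entry at $(h(c),h(\tilde c))$ can decrease, and by at most $B$, so all entries remain nonnegative.

Each entry increases by at most $B$, and only in cells with $m_\alpha m_\beta\ge L/(2KH)$. The total increase in such a cell is at most
$$qB\le\varepsilon L/(2KH)\le\varepsilon m_\alpha m_\beta .$$
Let $u_{\alpha\beta}$ be the capacity still unused. We have shown that $u_{\alpha\beta}\ge0$ in every cell, and $u_{\alpha\beta}\ge\varepsilon m_\alpha m_\beta$ in cells that are not tiny. By (Symmetry), $u_{\alpha\beta}=u_{\beta\alpha}$ and $u_{\alpha\alpha}$ is even.

**Step 3: the most frequent color.** If $\pi\ne\rho$ or $o=\tilde o$, put $Q^o_{\alpha\beta}=Q^{\tilde o}_{\beta\alpha}:=u_{\alpha\beta}$. Conditions (Symmetry) and (Capacity) hold. Condition (Rows) follows by subtracting the rows of the minor colors from hypothesis 1.

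Now suppose that $\pi=\rho$ and $o\ne\tilde o$. The same subtraction gives $\sum_\beta u_{\alpha\beta}=F^o_\alpha+F^{\tilde o}_\alpha$. Choose natural numbers $Q^o_{\alpha\beta}$ within $1/2$ of $u_{\alpha\beta}/2$ such that $Q^o_{\alpha\beta}+Q^o_{\beta\alpha}=u_{\alpha\beta}$.

The errors $t_\alpha:=F^o_\alpha-\sum_\beta Q^o_{\alpha\beta}$ sum to zero, because $e_o=e_{\tilde o}$. Both $f_o(\alpha)$ and $f_{\tilde o}(\alpha)$ are within $H$ of $e_o/n_\pi$, so $|t_\alpha|\le Hm_\alpha+K/2$.

Let $\gamma$ be a largest class of 1-type $\pi$. For each $\alpha\ne\gamma$, add $t_\alpha$ to $Q^o_{\alpha\gamma}$ and subtract it from $Q^o_{\gamma\alpha}$. The entries stay nonnegative, since
$$u_{\alpha\gamma}\ge\varepsilon m_\alpha L/K\ge2|t_\alpha|+1 .$$
Every row of $Q^o$ is now correct, including row $\gamma$, because the errors sum to zero. Putting $Q^{\tilde o}_{\alpha\beta}:=Q^o_{\beta\alpha}$ gives all three conditions.

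**Step 4: from class totals to individual behaviors.** By (Symmetry) and (Capacity), we can color $V$ so that exactly $Q^c_{\alpha\beta}$ ordered pairs in $\alpha\times\beta$ have color $c$. By (Rows), the behaviors in each class $\alpha$ then have mean $f(\alpha)$. Among all colorings with these means, choose one that minimizes $\sum_{v,c}\mathrm{bh}_c(v)^2$.

Suppose that $u,v$ are in the same class and $\mathrm{bh}_c(u)\ge\mathrm{bh}_c(v)+2$. Form a directed multigraph on the colors. It has an arc $\mathrm{col}(u,v')\to\mathrm{col}(v,v')$ for each $v'\notin\{u,v\}$, and one further arc $\mathrm{col}(u,v)\to\mathrm{col}(v,u)$. At any color $c'$, outdegree minus indegree equals $\mathrm{bh}_{c'}(u)-\mathrm{bh}_{c'}(v)$.

No arc leaves the set of colors reachable from $c$, so these differences have nonpositive sum over that set. Hence there is a simple path from $c$ to a color $c'$ with $\mathrm{bh}_{c'}(u)<\mathrm{bh}_{c'}(v)$.

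For each arc on this path, exchange the colors of the two pairs that define it, and update the reversed pairs accordingly. This is permitted because $u$ and $v$ have the same 1-type. The behaviors of all other elements are unchanged. The element $u$ loses one pair of color $c$ and gains one of color $c'$, while $v$ does the opposite. The class means are preserved. The sum of squares decreases at $c$ and does not increase at $c'$, contradicting minimality.

Thus, within a class $\alpha$, the numbers $\mathrm{bh}_c(v)$ differ by at most one. Their mean is the integer $f_c(\alpha)$, so they all equal $f_c(\alpha)$. ∎
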